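# On proper powers and Dehn filling

Claude

*Autonomous unpublished manuscript*

### Introduction

Let $M$ be a 3-manifold whose boundary is a torus, and let $r_1,r_2$ be slopes at distance $n$ on $\partial M$. In the filled manifold $M(r_1)$, the slope $r_2$ represents the $n$-th power of the core $\gamma$ of the attached solid torus. Hence $\pi_1(M(r_2))$ maps onto $\pi_1(M(r_1))/\langle\langle\gamma^n\rangle\rangle$. Gordon and Luecke [13] combined this observation with the nontriviality of generalized triangle groups ([1], [2], [9]) to show that reducible surgeries on knots in $S^3$ are integral.

Boyer and Zhang [6] proved that, with two exceptions, reducible, big Seifert and finite fillings of a hyperbolic manifold lie within distance 5 of one another. The cases new in their paper compare a finite or cyclic filling with a reducible or Seifert one. For these they developed $\mathrm{PSL}_2(\mathbf C)$-character varieties, the trees at their ideal points, and Culler-Shalen seminorms, and they computed the multiplicities of zeros of trace functions for each type of finite 3-manifold group. Sharper bounds were found later by building on that theory ([3], [4]).

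We show that the quotient by $\gamma^n$ is enough, and that none of this machinery is needed. The argument has two steps. First we map $\pi_1(M(r_1))$ onto one of three explicit amalgams, and use Wu's theorem [18] to see that $\gamma$ does not land in a factor. Second, we write down a one-parameter family of matrices on which the trace of $\gamma$ is a Laurent polynomial taking every complex value. A parameter at which $\gamma$ has order $n$ gives a noncyclic, and usually infinite, quotient of $\pi_1(M(r_2))$.

Several ideas are borrowed. Wu's theorem is used for a related purpose in [6, Prop. 4.10]. Knowing the edge group lets us replace the minimal complexity argument given there by the remark that Wu's annulus carries $\gamma$ into that group. Of our three trace computations, the first is the classical one for generalized triangle groups, and the third is the bending device used by Fine, Röhl and Rosenberger [10]. The reduction of toroidal manifolds to cables, and the division of Theorem 1.1 into cases, follow [6]. We use no result of [6].

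As in [6], the cases of the theorem settled by other papers are quoted. In particular, when both fillings have finite or cyclic fundamental group we cite [5] and [7], which do use the Culler-Shalen norm.

Section 1 states the results and Section 2 lists what we quote. The two steps occupy Sections 3 and 4. They are applied to reducible fillings in Section 5 and to Seifert fillings in Section 6.

## 1. The main results

All 3-manifolds are orientable. A *knot manifold* is a compact, connected, irreducible 3-manifold whose boundary is a torus. It is *simple* if every incompressible torus in it is boundary parallel, and *hyperbolic* if it is simple and not Seifert-fibered. We write $\Delta(r_1,r_2)$ for the distance between two slopes and $I(K)$ for the twisted $I$-bundle over the Klein bottle. A closed Seifert manifold is *big* if it has no Seifert fibration over the 2-sphere with at most three cone points. Finite 3-manifold groups are divided into types C, D, T, O, I and Q as in [5].

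THEOREM 1.1 ([6, Th. 1.1]). *Let $M$ be a hyperbolic knot manifold. Suppose that each of $M(r_1)$, $M(r_2)$ is reducible, is a big Seifert manifold, or has finite fundamental group, and that neither is $\mathbf RP^3\#\mathbf RP^3$ or a union of two copies of $I(K)$. Then $\Delta(r_1,r_2)\le5$.*

We also prove, in full, the two finer theorems on which this one rests.

THEOREM 1.2 ([6, Th. 1.2]). *Let $M$ be a knot manifold which is neither a simple Seifert manifold nor a cable on $I(K)$, and let $M(r_1)$ be reducible.*

(1) *If $\pi_1(M(r_2))$ is cyclic, then $\Delta(r_1,r_2)\le1$.*

(2) *If $\pi_1(M(r_2))$ is finite and $\Delta(r_1,r_2)\ge6$, then $M(r_1)\cong\mathbf RP^3\#\mathbf RP^3$ and $\pi_1(M(r_2))$ has type D or Q.*

(3) *If $\pi_1(M(r_2))$ is finite, $M$ is not simple and $\Delta(r_1,r_2)\ge2$, then $M$ is a cable on a hyperbolic manifold $M_1$ with slopes $r_1',r_2'$ such that $\Delta(r_1',r_2')\ge8$, $M_1(r_1')\cong\mathbf RP^3\#\mathbf RP^3$, and $\pi_1(M_1(r_2'))$ has type D or Q.*

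THEOREM 1.3 ([6, Th. 1.5]). *Let $M$ be a hyperbolic knot manifold. Suppose that $\pi_1(M(r_1))\cong\pi_1(W)$, where $W$ is a closed Seifert manifold with no fibration over the 2-sphere with exactly three cone points.*

(1) *If $\pi_1(M(r_2))$ is cyclic, then $\Delta(r_1,r_2)\le1$.*

(2) *If $\pi_1(M(r_2))$ is finite and $\Delta(r_1,r_2)\ge6$, then $M(r_1)$ is $\mathbf RP^3\#\mathbf RP^3$ or a union of two copies of $I(K)$, and $\pi_1(M(r_2))$ has type D or Q.*

*Proof of Theorem* 1.1. If one filling has finite fundamental group and the other is reducible or big Seifert, apply Theorem 1.2 or Theorem 1.3.

The remaining cases are covered by the literature. For two finite fillings or two reducible fillings, see (2.1) and (2.2) below. A big Seifert manifold other than $\mathbf RP^3\#\mathbf RP^3$ contains an incompressible vertical torus, and a toroidal filling is within distance 3 of a reducible one ([17], [19]). Finally, by Gordon's theorem [12], two toroidal fillings are within distance 5 unless $M$ is the $1$, $2$, $-5$ or $-5/2$ filling of one component of the Whitehead link exterior. In the notation of [16] these manifolds are $N(1,2)$, $N(1,3)$, $N(1,-4)$ and $N(1,-3/2)$. Their nonhyperbolic fillings are listed in [16, Th. 1.3], and none is a big Seifert manifold. □

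## 2. Preliminaries

Let $M$ be a knot manifold. A closed, connected, orientable surface of positive genus in $M$ is *essential* if it is incompressible and not boundary parallel. We use the following results, together with standard facts about Seifert manifolds [15, Ch. VI].

**(2.1)** ([5, Th. 1.1]; the cyclic surgery theorem [7].) If $M$ is hyperbolic and each $\pi_1(M(r_i))$ is finite or cyclic, then $\Delta(r_1,r_2)\le5$. If both groups are cyclic, then $\Delta(r_1,r_2)\le1$.

**(2.2)** ([14].) If $M(r_1)$ and $M(r_2)$ are reducible, then $\Delta(r_1,r_2)\le1$.

**(2.3)** ([7, Th. 2.0.3].) Suppose that $\partial M$ is incompressible, $b_1(M)=1$, and $r$ is a boundary slope. Then one of the following holds:

- $M(r)$ is Haken;
- $M(r)$ is a connected sum of two nontrivial lens spaces;
- some closed essential surface in $M$ stays incompressible in $M(r')$ whenever $\Delta(r,r')>1$;
- $M$ fibers over the circle with planar fiber of slope $r$, so that $M(r)\cong S^1\times S^2$.

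**(2.4)** (Stallings' transversality construction; see [8, Prop. 2.3.1].) Let $\psi$ map $\pi_1(M)$ onto an amalgam $A*_HB$ with $A\ne H\ne B$. If $\psi(\pi_1(\partial M))$ is conjugate into $A$ or $B$, then $M$ contains a closed, connected, orientable, incompressible surface $S$ of positive genus with $\psi(\pi_1(S))$ conjugate into $H$.

**(2.5)** ([18, Th. 1], with [7, Ths. 2.4.3 and 2.4.5].) Suppose that a closed essential surface $S\subset M$ compresses in $M(r_1)$ and in $M(r_2)$, where $\Delta(r_1,r_2)\ge2$. Then an annulus in $M$ joins $S$ to a curve on $\partial M$ whose slope is at distance 1 from both $r_1$ and $r_2$.

**(2.6)** ([7, Th. 2.0.1]; [11, Lemmas 3.3 and 7.2].) If the surface in (2.5) is a torus, then it cobounds with $\partial M$ a cable space $P$, with exceptional fiber of some order $m\ge2$. Filling $P$ along $r_i$ gives a solid torus. The meridians $r_1',r_2'$ of these solid tori are at distance $m$ from the fiber slope of $P$ on $S$, and $\Delta(r_1',r_2')=m^2\Delta(r_1,r_2)$.

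## 3. Splittings and the core of a filling

Let $M$ be a knot manifold with slopes $r_1,r_2$, and put $G_i=\pi_1(M(r_i))$. Throughout this section we assume that
$$n=\Delta(r_1,r_2)\ge2\qquad\text{and}\qquad G_2\text{ is finite or cyclic.}$$
Let $\gamma\in G_1$ be the class of the core of the filling solid torus. A slope at distance $d$ from $r_1$ represents $\gamma^{\pm d}$ in $G_1$. So every epimorphism $\varphi:G_1\to\Gamma$ induces an epimorphism
$$G_2\longrightarrow\Gamma/\langle\langle\varphi(\gamma)^n\rangle\rangle.\tag{3.1}$$

We take for $\Gamma$ an amalgam $A*_{\langle c\rangle}B$ of one of three kinds.

**(I)** $\Gamma=\langle x,y\mid x^p=y^q=1\rangle$ with $p\ge q\ge2$. Here $A=\langle x\rangle$, $B=\langle y\rangle$ and $c=1$.

**(II)** $\Gamma=\langle x,y,u\mid x^p=y^q=1,\ xy=u^2\rangle$ with $p\ge3$ and $q\ge2$, the group of the orbifold $\mathbf RP^2(p,q)$. Here $A=\langle x,y\rangle$, $B=\langle u\rangle$ and $c=xy$.

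**(III)** $\Gamma=\langle x_1,\dots,x_k\mid x_i^{a_i}=x_1\cdots x_k=1\rangle$ with $k\ge4$, the group of a hyperbolic orbifold $S^2(a_1,\dots,a_k)$. Here $A=\langle x_1,x_2\rangle$, $B=\langle x_3,\dots,x_k\rangle$ and $c=x_1x_2$.

Write $T(\cdots)$ for the group of the sphere with the indicated cone points. When there are at least three cone points, this group is noncyclic and its standard generators have the indicated orders. In the three cases, $\Gamma/\langle\langle c^n\rangle\rangle$ is respectively
$$\mathbf Z/p*\mathbf Z/q,\qquad T(p,q,n)*_{\mathbf Z/n}\mathbf Z/2n,\qquad T(a_1,a_2,n)*_{\mathbf Z/n}T(a_3,\dots,a_k,n).$$
Each of these is a nontrivial amalgam, so it is infinite and noncyclic.

PROPOSITION 3.2. *Let $\varphi$ map $G_1$ onto a group $\Gamma$ of kind* (I), (II) *or* (III). *Assume that either*

(a) *$G_1$ is a free product of two finite cyclic groups, or*

(b) *$M$ is hyperbolic, $G_1$ is the fundamental group of a closed Seifert manifold with base orbifold $\mathcal B$, and $\varphi$ factors through $\pi_1^{\rm orb}(\mathcal B)$.*

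*Then no automorphism of $\Gamma$ takes $\varphi(\gamma)$ into $A\cup B$.*

*Proof.* Composing $\varphi$ with an automorphism preserves the hypotheses, so suppose that $g=\varphi(\gamma)$ itself lies in $A\cup B$. The image of $\pi_1(\partial M)$ in $\Gamma$ is $\langle g\rangle$. By (2.4) there is a closed incompressible surface $S\subset M$ whose fundamental group maps into a conjugate of $\langle c\rangle$.

We claim that $g$ is conjugate into $\langle c\rangle$. This is clear if $S$ is boundary parallel, so let $S$ be essential. It compresses in $M(r_2)$ because $G_2$ is finite or cyclic.

It also compresses in $M(r_1)$, for otherwise $\pi_1(S)$ embeds in $G_1$. In case (a) this contradicts the Kurosh subgroup theorem. In case (b), $S$ has genus at least 2, so $\pi_1(S)$ meets the cyclic normal fiber subgroup trivially and embeds in $\pi_1^{\rm orb}(\mathcal B)$. Its index there is finite, since a subgroup of infinite index is the group of a noncompact orbifold, and so is a free product of cyclic groups. The image of $\pi_1(S)$ in $\Gamma$ therefore has finite index. But $\langle c\rangle$ has infinite index, a contradiction.

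By (2.5), a slope at distance 1 from $r_1$ is freely homotopic into $S$. This slope represents $\gamma^{\pm1}$, which proves the claim.

It follows that $g^n\in\langle\langle c^n\rangle\rangle$. By (3.1), $G_2$ maps onto the infinite noncyclic group $\Gamma/\langle\langle c^n\rangle\rangle$, which is impossible. □

## 4. Quotients by a proper power

PROPOSITION 4.1. *Let $\Gamma$ be of kind* (I), (II) *or* (III), *and suppose that no automorphism of $\Gamma$ takes $g$ into $A\cup B$. Then $\Gamma/\langle\langle g^n\rangle\rangle$ is noncyclic for $n\ge2$. It is infinite for $n\ge6$, except when $\Gamma=\mathbf Z/2*\mathbf Z/2$, in which case it maps onto the dihedral group of order $2n$.*

*Proof.* After conjugation,
$$g=g_1h_1\cdots g_mh_m,\qquad m\ge1,\quad g_i\in A\setminus\langle c\rangle,\quad h_i\in B\setminus\langle c\rangle.$$
If $\Gamma=\mathbf Z/2*\mathbf Z/2$, then $g=(xy)^m$ and the quotient is dihedral of order $2mn$. We exclude this case from now on, so that $p\ge3$ in both (I) and (II).

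We shall find a representation of $\Gamma$ in $\mathrm{PSL}_2(\mathbf C)$ under which $g$ has trace $\pm2\cos(\pi/n)$, and hence order $n$. Its image is a quotient of $\Gamma/\langle\langle g^n\rangle\rangle$. Three elementary facts will be used.

(i) For the matrix unit $E_{12}$ we have $\operatorname{tr}(Z_1E_{12}\cdots Z_mE_{12})=\prod_i(Z_i)_{21}$. The same holds with the indices 1 and 2 exchanged.

(ii) A finite noncyclic subgroup of $\mathrm{PSL}_2(\mathbf C)$ with an element of order at least 6 is dihedral. In such a group, squares and elements of order at least 3 are rotations.

(iii) Let $F$ be a free product of at least two nontrivial finite cyclic groups, embedded in a Fuchsian group, and let $c$ be the product of their generators. No element of $F\setminus\langle c\rangle$ shares a fixed point at infinity with $c$. Indeed, by discreteness such an element would commute with $c$, and the centralizer of $c$ in $F$ is $\langle c\rangle$.

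*Kind* (I). Put $\lambda=e^{\pi i/p}$, $\mu=e^{\pi i/q}$, and send $x,y$ to
$$X_z=\begin{pmatrix}\lambda&0\\ z&\lambda^{-1}\end{pmatrix},\qquad Y=\begin{pmatrix}\mu&1\\0&\mu^{-1}\end{pmatrix}\qquad(z\in\mathbf C).$$
As Möbius transformations these have orders $p$ and $q$. They never generate a cyclic group, since $X_z$ fixes $0$ and $Y$ does not. Note that $\operatorname{tr}X_zY=z+\lambda\mu+(\lambda\mu)^{-1}$.

For $0<j<p$, the matrix $X_z^j$ is a constant diagonal matrix plus a nonzero constant times $zE_{21}$. For $0<j<q$ we have $(Y^j)_{12}\ne0$. By (i), the trace of $g$ is a polynomial $\tau(z)$ of degree $m\ge1$. A root of $\tau(z)=2\cos(\pi/n)$ gives the required noncyclic quotient.

Let $n\ge6$. The two equations $\tau(z)=\pm2\cos(\pi/n)$ have distinct roots, so one of them has a root with $\operatorname{tr}X_zY\ne0$. If the corresponding image were finite, it would be dihedral, with $x$ a rotation. Then $y$, and hence $xy$, would be a reflection, which forces $\operatorname{tr}X_zY=0$. So the image is infinite.

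*Kind* (II). Keep the matrices above. For $s\in\mathbf C$, let $X=X_z$, with $z$ determined by $\operatorname{tr}XY=s^2-2$. For $s\ne0$ put
$$U_s=(XY+I)/s.$$
Then $\det U_s=1$, and $U_s^2=XY$ by the Cayley-Hamilton theorem. Sending $u$ to $U_s$ therefore defines a representation of $\Gamma$ with noncyclic image. The trace of $g$ is a Laurent polynomial $\tau_g(s)$, well defined up to an overall sign.

We first show that $\tau_g$ has a pole at $0$. Absorbing powers of $c=u^2$ into the $g_i$, we may write $g=g_1u\cdots g_mu$. Then
$$\lim_{s\to0}s^m\tau_g(s)=\pm\operatorname{tr}\prod_{i=1}^m g_i\,(XY+I),$$
where the right side is evaluated at $s=0$. By Fricke's theorem, the trace of a word in two matrices of $\mathrm{SL}_2(\mathbf C)$ depends only on their traces and that of their product. At $s=0$ these three traces are $2\cos(\pi/p)$, $2\cos(\pi/q)$ and $-2$. They are also the traces for the standard generators of the Fuchsian triangle group of signature $(p,q,\infty)$, which is a faithful copy of $A$. So we may compute with those generators, normalized so that the parabolic $XY$ fixes $\infty$. Then $XY+I$ is a nonzero multiple of $E_{12}$, and $(g_i)_{21}\ne0$ by (iii). By (i), the limit is nonzero.

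The pole at $\infty$ comes from a symmetry. With $v=x^{-1}u$ we have
$$\Gamma=\langle u,v\mid(uv^{-1})^p=(vu)^q=1\rangle,$$
so exchanging $u$ and $v$ defines an automorphism $\sigma$. The matrix of $v$ is $V_s=(Y+X^{-1})/s$, and
$$\operatorname{tr}U_s=s,\qquad\operatorname{tr}V_s=\kappa/s,\qquad\operatorname{tr}V_sU_s=2\cos(\pi/q),$$
where $\kappa=2\cos(\pi/p)+2\cos(\pi/q)>0$. Fricke's theorem gives $\tau_{\sigma(g)}(s)=\pm\tau_g(\kappa/s)$. Since $\sigma(g)$ also satisfies the hypothesis, $\tau_{\sigma(g)}$ has a pole at $0$. Hence $\tau_g$ has a pole at $\infty$.

A Laurent polynomial with poles at both $0$ and $\infty$ maps $\mathbf C^*$ onto $\mathbf C$. Choose $s$ with $\tau_g(s)=2\cos(\pi/n)$. The image is noncyclic. If it were finite with $n\ge6$, it would be dihedral, and both $x$ and $xy=u^2$ would be rotations. Then $x$ and $y$ would generate a cyclic group, which they do not.

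*Kind* (III). Realize $\Gamma$ as a cocompact Fuchsian group in which the hyperbolic element $c$ is diagonal. By (iii), no $g_i$ or $h_i$ fixes $0$ or $\infty$, so all their off-diagonal entries are nonzero. For $t\in\mathbf C^*$, leave $A$ unchanged and conjugate $B$ by $\operatorname{diag}(t,1)$. This fixes $c$, so it defines a representation of $\Gamma$.

The conjugation multiplies $(h_i)_{12}$ by $t$ and $(h_i)_{21}$ by $t^{-1}$. By (i), the trace of $g$ is a Laurent polynomial in which the coefficients of $t^m$ and $t^{-m}$ are
$$\prod_i(g_i)_{21}(h_i)_{12}\qquad\text{and}\qquad\prod_i(g_i)_{12}(h_i)_{21}.$$
Both are nonzero, so the trace equals $2\cos(\pi/n)$ for some $t$. The image contains a copy of $A$, and is therefore infinite and noncyclic. □

COROLLARY 4.2. *Under the hypotheses of Proposition* 3.2, *$G_2$ is not cyclic. If $n\ge6$, then $\Gamma=\mathbf Z/2*\mathbf Z/2$ and $G_2$ has type D or Q.*

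*Proof.* Combine (3.1) with Propositions 3.2 and 4.1. It remains only to see that a group of type C, T, O or I cannot map onto the dihedral group of order $2n\ge12$. Such a group has cyclic abelianization, and its quotient by its center is trivial, $A_4$, $S_4$ or $A_5$. For even $n$, the dihedral group has noncyclic abelianization. For odd $n$, it has trivial center and an element of order $n\ge7$. □

## 5. Proof of Theorem 1.2

Let $M(r_1)$ be reducible, let $G_2$ be finite or cyclic, and suppose that $n=\Delta(r_1,r_2)\ge2$. If $G_2\cong\mathbf Z$, then $M(r_2)$ contains a nonseparating sphere, contrary to (2.2). So $G_2$ is finite and $b_1(M)=1$.

A reducing sphere in $M(r_1)$ meeting the core minimally shows that $r_1$ is a boundary slope. Since $M(r_1)$ is not Haken and $G_2$ is finite, (2.3) shows that $M(r_1)$ is $S^1\times S^2$ or a connected sum of two nontrivial lens spaces.

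*Case* 1. *$M$ is simple, and hence hyperbolic.* If $M(r_1)\cong S^1\times S^2$, apply (2.1). Otherwise $G_1$ is itself of kind (I), and we apply Corollary 4.2 with $\varphi$ the identity. Parts (1) and (2) follow.

*Case* 2. *$M$ is not simple.* Closed orientable surfaces in $M$ separate, since $b_1(M)=1$. By Haken finiteness, some essential torus bounds a simple manifold $M_1\subset M$. This torus compresses in both fillings, as neither $G_i$ contains $\mathbf Z^2$. By (2.6), $M$ is a cable on $M_1$, and
$$M(r_i)\cong M_1(r_i'),\qquad\Delta(r_1',r_2')=m^2n\ge8,\qquad\Delta(r_i',r_0)=m,$$
where $r_0$ is the fiber slope of the cable space on $\partial M_1$. If $M_1$ is hyperbolic, Case 1 applied to $M_1$ gives all three parts of the theorem.

It remains to rule out a Seifert-fibered $M_1$. Such an $M_1$ fibers over a disk with two cone points of orders $(p,q)$, and $(p,q)\neq(2,2)$ because $M_1\not\cong I(K)$. Let $h$ be its fiber slope and put $d_i=\Delta(r_i',h)$. The filling $M_1(r_i')$ is a sum of two nontrivial lens spaces if $d_i=0$, and fibers over $S^2(p,q,d_i)$ otherwise.

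Since $G_2$ is finite, $d_2\geq1$ and $1/p+1/q+1/d_2>1$. Thus $d_2\le5$, and so $r_1'\ne h$. Then $M_1(r_1')$ is a reducible Seifert manifold over the sphere, that is, $S^1\times S^2$. This forces $d_1=1$ and $p=q\ge3$, whence $d_2\le2$.

Orient the slopes so that $r_1'\cdot r_0=r_2'\cdot r_0$. Then $r_2'-r_1'=a\,r_0$ in $H_1(\partial M_1)$, with $|a|=mn\ge4$. Intersecting with $h$ gives
$$4\,\Delta(r_0,h)\le d_1+d_2\le3.$$
So $r_0=h$, and $m=d_1=1$, a contradiction. □

## 6. Proof of Theorem 1.3

Let $G_1\cong\pi_1(W)$, let $G_2$ be finite or cyclic, and suppose that $n=\Delta(r_1,r_2)\ge2$. By Theorem 1.2 and (2.1), we may assume that $M(r_1)$ is irreducible and $G_1$ is noncyclic. In particular $G_1$ is not a nontrivial free product, so $W\not\cong\mathbf RP^3\#\mathbf RP^3$.

The base orbifold $\mathcal B$ of $W$ is then not a sphere with at most three cone points. Nor is it a projective plane with at most one cone point, since $W$ would then also fiber over such a sphere. Let $a_1\ge\dots\ge a_k$ be the orders of the cone points.

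If $\mathcal B$ is orientable of positive genus, then $G_1$ maps onto $\mathbf Z^2$. The quotient of $\mathbf Z^2$ by $n$ times an element is infinite and noncyclic, contrary to (3.1).

In every other case $\pi_1^{\rm orb}(\mathcal B)$ maps onto a group from Section 3. If $\mathcal B$ is a hyperbolic sphere, its group is of kind (III). If $\mathcal B$ is nonorientable with $\ell$ cross-caps, its group is
$$\langle u_1,\dots,u_\ell,x_1,\dots,x_k\mid x_i^{a_i}=1,\ u_1^2\cdots u_\ell^2=x_1\cdots x_k\rangle.$$
When $\ell=1$ and $a_1\ge3$, killing $x_3,\dots,x_k$ gives a group of kind (II). The remaining orbifold groups map onto the group $\langle x,y\mid x^p=y^2=1\rangle$ of kind (I) as follows, with unlisted generators sent to 1.

| $\mathcal B$ | $p$ | Epimorphism |
|---|---|---|
| $\ell\ge3$ | $3$ | $u_1\mapsto y,\ u_2\mapsto x,\ u_3\mapsto x^{-1}$ |
| $\ell=2,\ k\ge1$ | $2a_1$ | $u_1\mapsto y,\ u_2\mapsto x,\ x_1\mapsto x^2$ |
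| $\ell=1,\ k\ge3$, all $a_i=2$ | $4$ | $u_1\mapsto x,\ x_1,x_2\mapsto y,\ x_3\mapsto x^2$ |
| Klein bottle, $k=0$ | $2$ | $u_1\mapsto y,\ u_2\mapsto x$ |
| $\mathbf RP^2(2,2)$ | $2$ | $u_1\mapsto x,\ x_1,x_2\mapsto y$ |
| $S^2(2,2,2,2)$ | $2$ | $x_1,x_2\mapsto y,\ x_3,x_4\mapsto x$ |

Corollary 4.2 now shows that $G_2$ is not cyclic, which proves (1).

If $n\ge6$, the corollary shows that $G_2$ has type D or Q and that $\mathcal B$ is one of the last three orbifolds in the table. Each of these splits along a curve into two pieces, each a Möbius band or a disk with two cone points of order 2. Over either kind of piece lies a copy of $I(K)$. Thus $W$ is a union of two copies of $I(K)$, and in particular is Haken. Since $M(r_1)$ is irreducible and has the same fundamental group, it is homeomorphic to $W$ by Waldhausen's theorem [20, Cor. 6.5]. This proves (2). □
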